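\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}
\DeclareMathOperator{\KA}{\mathit{KM}}
\DeclareMathOperator{\KP}{\mathit{K}}
\DeclareMathOperator{\m}{\mathbf{m}}
\DeclareMathOperator{\A}{\mathbf{a}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The sum of $2^{\KA(x)-\KP(x)}$ along a sequence can diverge because the harmonic series does}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\KP(x)$ and $\KA(x)$ be the prefix complexity and the a priori complexity of a binary string $x$. Andreev and Kumok, answering a question of Joseph Miller, showed that the sum of $2^{\KA(x)-\KP(x)}$ over the prefixes of a binary sequence can be infinite, even for the characteristic sequence of a computably enumerable set. We give a short proof of both statements. It replaces their recursive game strategy by one rewriting rule for binary words, and the only analytic fact it uses is the divergence of the harmonic series.
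\end{abstract}

\section{Introduction}

There are two standard ways to assign an a priori probability to a binary string, and this paper compares them along the branches of the binary tree. We recall the definitions first; see~\cite{kolmbook} for the details and the history.

A real function on strings is \emph{lower semicomputable} if it is the pointwise limit of a computable non-decreasing sequence of rational approximations. A \emph{discrete semimeasure} is a function $m\ge0$ with $\sum_x m(x)\le1$. Levin showed that some lower semicomputable discrete semimeasure $\m$ is maximal: for every other one, $m$, there is $c>0$ such that $\m(x)\ge c\,m(x)$ for all $x$. This $\m$ is the \emph{discrete a priori probability}. It equals $2^{-\KP(x)}$ up to a bounded factor, where $\KP$ is prefix complexity.

A \emph{continuous semimeasure} is a function $a\ge0$ such that $a(\Lambda)\le1$ for the empty string $\Lambda$, and $a(x)\ge a(x0)+a(x1)$ for all $x$. One may think of $a(x)$ as the flow that enters the vertex $x$ of the tree. It follows from the definition that
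\begin{equation}\label{eq:flow}
\sum_{x\in S}a(x)\le 1\quad\text{if no string in $S$ is a prefix of another one.}
\end{equation}
The lower semicomputable continuous semimeasures also have a maximal element, the \emph{continuous a priori probability} $\A$. It is positive everywhere, and the a priori complexity is $\KA(x)=-\log_2\A(x)$. So $2^{\KA(x)-\KP(x)}$ equals $\m(x)/\A(x)$ up to a bounded factor.

Sums of such ratios come from algorithmic randomness. Write $x\sqsubset\omega$ if $x$ is a prefix of $\omega$. By a formula of G\'acs (see~\cite{longpaper}), a sequence $\omega$ is Martin-L\"of random for a computable measure $P$ exactly when $\sum_{x\sqsubset\omega}\m(x)/P(x)$ is finite; for the uniform measure this is the ample excess lemma of Miller and Yu~\cite{MillerYu}. Miller asked whether the sum is finite for every $\omega$ when $P$ is replaced by $\A$. Its terms do tend to zero, by an unpublished result of Lempp, Miller, Ng and Turetsky reported in~\cite{AK}. Nevertheless, Andreev and Kumok~\cite{AK} proved that the sum can be infinite.

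Their proof, the only earlier one known to us, uses games on finite trees. A strategy that achieves the sum $k$ is called recursively to achieve $k+\varepsilon$. This step involves two families of thresholds and is justified by approximating a Riemann sum with an integral. To get an enumerable set, they then modify the strategies and restart each game whenever an earlier one changes its branch. The proof below has no recursion and no restarts, and the sequence it produces is already enumerable.

Several ideas are borrowed from~\cite{AK}: solving finite problems with summable quotas of weight, leaving a vertex that has received too much flow, and covering the abandoned positions with ones (this is also the familiar ``dump'' device of computability theory). Our harmonic sum is a counterpart of the logarithm in their integral. Bounding the weight lost when the branch changes is standard in constructions of $\KP$-trivial sets~\cite{tutorial}, and a related game with weights and flows appears in recent work of Bauwens and Kuznetsov~\cite{BK}. What we add is the doubling rule of Section~\ref{sec:rule} and a way to make the finite problems independent (Section~\ref{sec:blocks}). No result of these papers is used: we need only the maximality of $\m$ and the fact that $\A$ is a positive lower semicomputable continuous semimeasure.

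\section{Main result and the plan of the proof}\label{sec:main}

\begin{theorem}[Andreev and Kumok]\label{th:main}
For some infinite binary sequence $\omega$,
$$
\sum_{x\sqsubset\omega}\frac{\m(x)}{\A(x)}=\infty.
$$
\end{theorem}

The idea is to enumerate at most $5N$ strings so that $N$ of them lie on one branch and have flows at most $1/N,2/N,\ldots,N/N$. If each enumerated string gets weight $1/(5N)$, the total weight is at most $1$, while the ratios of weight to flow on that branch add up to at least $H(N)/5$, where
$$
H(N)=1+\frac12+\ldots+\frac1N .
$$
Here is the exact statement. A \emph{$0$-prefix} of a word is a prefix that ends with $0$.

\begin{lemma}\label{lem:finite}
There is an algorithm that, given an integer $N\ge1$ and a program approximating a continuous semimeasure $a$ from below, prints a finite non-empty list of binary words \textup(without announcing which one is the last\textup) such that\textup:
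\begin{itemize}
\item[\textup{(a)}] all the words have length at most $5N$, and a position that contains $1$ in some word contains $1$ in all later words\textup;
\item[\textup{(b)}] the set $V$ of all $0$-prefixes of these words has at most $5N$ elements\textup;
\item[\textup{(c)}] the last word has distinct $0$-prefixes $v_1,\ldots,v_N$ with $a(v_j)\le j/N$ for all $j$.
\end{itemize}
\end{lemma}

Section~\ref{sec:blocks} derives the theorem from the lemma, and Section~\ref{sec:rule} proves the lemma. The enumerable set is obtained in Section~\ref{sec:enumerable}.

\section{One word per block is enough}\label{sec:blocks}

We cut the positions $1,2,3,\ldots$ into consecutive blocks. For $k\ge1$, block $k$ has length $5N_k$ and is preceded by $n_k$ positions, where $n_1=0$, $n_{k+1}=n_k+5N_k$, and $N_k$ is the least integer with
$$
H(N_k)\ge2^{k+n_k}.
$$
These numbers exist because the harmonic series diverges, and they are computable.

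To make block $k$ independent of the earlier blocks, we add up the flows over all their possible contents:
$$
a_k(v)=\sum_{|u|=n_k}\A(uv).
$$
This is a continuous semimeasure (note that $a_k(\Lambda)\le1$ by~\eqref{eq:flow}), and it is lower semicomputable uniformly in $k$. Apply Lemma~\ref{lem:finite} to $N_k$ and $a_k$, and let $V_k$ be the set from~(b). Write the last printed word in block $k$, padding it with zeros on the right. Done for all $k$, this defines $\omega$.

Now let
$$
m(uv)=\frac{1}{5N_k\,2^{k+n_k}}\qquad\text{for } k\ge1,\ |u|=n_k,\ v\in V_k,
$$
and let $m$ be zero on all other strings. There is no ambiguity, since such a string $uv$ ends inside block $k$. The sets $V_k$ are uniformly enumerable, so $m$ is lower semicomputable. At most $2^{n_k}\cdot5N_k$ strings get weight for a given $k$, so their total weight is at most $2^{-k}$. Hence $m$ is a discrete semimeasure, and $\m\ge c\,m$ for some $c>0$.

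Fix $k$, let $u$ be the prefix of $\omega$ of length $n_k$, and take $v_1,\ldots,v_{N_k}\in V_k$ from~(c). The strings $uv_j$ are distinct prefixes of $\omega$ that end in block $k$, and $\A(uv_j)\le a_k(v_j)\le j/N_k$. Therefore
$$
\sum_{j=1}^{N_k}\frac{\m(uv_j)}{\A(uv_j)}
\ \ge\ \frac{c}{5N_k\,2^{k+n_k}}\sum_{j=1}^{N_k}\frac{N_k}{j}
\ =\ \frac{c\,H(N_k)}{5\cdot2^{k+n_k}}\ \ge\ \frac c5 .
$$
Every block contributes at least $c/5$, and Theorem~\ref{th:main} follows.

\section{How to find the word}\label{sec:rule}

It remains to prove Lemma~\ref{lem:finite}. The algorithm starts with the word $w=0^N$, applies the following rule again and again, and prints every word it meets.

\begin{quote}
\textbf{Doubling rule.} Look for a $0$-prefix $y0$ of $w$ such that $a(y0)>j/N$, where the last bit of $y0$ is the $j$th zero of $w$ \emph{from the right}. When one is found, turn the last $j$ zeros of $w$ into ones and append $2j$ new zeros. That is, make the move
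$$
w=yz\quad\longrightarrow\quad y\,1^{|z|}\,0^{2j}.
$$
\end{quote}
We approximate $a$ from below on all $0$-prefixes of $w$ in parallel, so if a suitable prefix exists, one will be found. The segment $1^{|z|}$ is called the \emph{patch} written by the move.

For example, let $N=4$. If we discover that $a(0000)>1/4$ and then that $a(000)>3/4$, the word changes as follows (the patches are underlined):
$$
0000\quad\longrightarrow\quad000\underline{1}00\quad\longrightarrow\quad00\underline{1111}000000 .
$$
We have to show that the word stays short. This takes two observations.

\medskip
\emph{A long patch needs a large flow.} A move increases both the number of zeros and the number of ones by $j$. So $w$ always has exactly $N$ more zeros than ones. For the same reason, every suffix of $w$ that starts with $0$ has more zeros than ones. Indeed, when its first position was created, the suffix starting there consisted of zeros only. All later moves took place to the right of this position (otherwise it would now contain $1$), so they preserved the excess of zeros. In particular, the suffix $z$ in the rule has $j$ zeros and fewer than $j$ ones, so the length of the patch satisfies
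\begin{equation}\label{eq:patch}
|z|<2j<2N\,a(y0).
\end{equation}

\emph{Different surviving patches use different flow.} Since $z$ starts with $0$, a move either covers an old patch entirely or leaves this patch, and everything to its left, untouched. So at any moment the ones of $w$ are partitioned into the patches not yet covered. If such a patch was written after the prefix $y$, then $y1$ is still a prefix of $w$. The corresponding strings $y0$ thus branch off $w$ at different places, and none of them is a prefix of another. By~\eqref{eq:flow} their flows add up to at most $1$. Summing~\eqref{eq:patch} over these patches, we see that $w$ has at most $2N$ ones.

\medskip
Consequently $w$ has at most $3N$ zeros, and $|w|\le5N$ at all times. Each move makes $w$ longer, so there are finitely many moves. Ones are never erased, and (a) is proved. The initial word has $N$ bits and as many $0$-prefixes, and a move adds $2j$ bits and creates $2j$ new $0$-prefixes. So $V$ has at most as many elements as the last word has bits, which gives~(b). Finally, the last word has at least $N$ zeros. Let $v_j$ be its prefix that ends at the $j$th zero from the right. The rule does not apply to this word, so $a(v_j)\le j/N$. This is~(c), and the proofs of Lemma~\ref{lem:finite} and Theorem~\ref{th:main} are complete.

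\medskip
\textbf{Remark}. Why $2j$ zeros and not $j$? The same flow may cause several moves: in the example, $a(000)$ includes $a(0000)$. So the flow that causes a move must pay for the whole patch, including the old ones it covers. Doubling ensures that these old ones are fewer than the $j$ zeros being destroyed.

\section{Improvement: the set is already enumerable}\label{sec:enumerable}

The stronger result of~\cite{AK} needs no change in the construction.

\begin{theorem}[Andreev and Kumok]\label{th:enumerable}
The sequence $\omega$ in Theorem~\textup{\ref{th:main}} can be taken to be the characteristic sequence of a computably enumerable set.
\end{theorem}

\begin{proof}
Run the algorithms for all blocks in parallel, and enumerate $n_k+i$ whenever the algorithm for block $k$ prints a word whose $i$th bit is $1$. By Lemma~\ref{lem:finite}(a), the enumerated numbers are exactly the positions of ones in the sequence $\omega$ of Section~\ref{sec:blocks}.
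\end{proof}

\end{document}
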